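\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\Py}{\mathcal P}
\newcommand{\hh}{\hat h}
\newcommand{\hP}{\hat P}
\newcommand{\hG}{\hat G}
\newcommand{\hH}{\hat H}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
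\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title{\textbf{Spectral Gaps of Random Frustration-Free\\ Hamiltonians up to Shearer's Threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place the same Haar-random projection of rank $r$ on every $k$-site bond of a lattice of $d$-dimensional spins. The resulting translation-invariant Hamiltonian is frustration-free when $r/d^k$ is below Shearer's threshold $\alpha_c$, which is $1/4$ for a nearest-neighbor chain. Whether it is typically gapped in this regime has been open, except in rank one. We answer this question for large $d$, in every spatial dimension. If $r/d^k$ stays below $\alpha_c$ by a fixed margin, then with probability tending to one the Hamiltonian has a gap that is uniform in $d$ and in the volume. If $r/d^k$ stays above $\alpha_c$, it has positive ground state energy density. The proof applies the martingale method to a limiting model on heaps of pieces. The gap is carried back to finite $d$ by a norm convergence theorem for a single random matrix repeated on different tensor factors.
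\end{abstract}

\tableofcontents

\section{Introduction}
A sum of local projections is called frustration-free if it has a zero-energy state. Many of the spin models known to have a spectral gap are of this kind, and it is natural to ask whether a gap is the rule or the exception among them. The standard way to pose the question is to fix the local dimension $d$ and the rank $r$, and to choose the projections at random.

Frustration in this ensemble is well understood. Movassagh, Farhi, Goldstone, Nagaj, Osborne, and Shor \cite{MFGNOS} located the frustration threshold of a generic chain at $r=d^2/4$. Sattath, Morampudi, Laumann, and Moessner \cite{SMLM} proved that on any lattice there is no frustration below the threshold that Shearer \cite{Shearer} found for the Lov\'asz local lemma.

Much less is known about the gap. When the local terms are independent, rare regions tend to close it \cite{Movassagh}. Translation-invariant Hamiltonians have no rare regions and are widely expected to be typically gapped. This has been proved for qubit chains of rank one \cite{BravyiGosset}, and for rank one at large $d$ \cite{HJL}. For higher rank, a gap has been obtained with positive probability, under a restriction on $r$ \cite{Lemm,JL}. The results of \cite{HJL,Lemm,JL} use the near-orthogonality of neighboring projections, which fails for typical projections once $r$ is a sizable fraction of $d^2$. In this paper we show that, at large $d$, the typical Hamiltonian is gapped all the way to the frustration threshold.

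\subsection{Main results}
Put a spin $\C^d$ on each site of $\Z^\nu$. Fix $k\geq2$ and a finite set of \emph{shapes}, each an ordered $k$-tuple of distinct sites. A \emph{bond} is a translate of a shape; the basic example is the set of edges $(x,x+e_j)$. For a finite set $\Lambda$ of bonds, let
\begin{equation*}
 H_\Lambda=\sum_{s\in\Lambda}P_s ,
\end{equation*}
where $P_s$ is a Haar-random projection of rank $r$ on the $k$ spins of $s$. In the \emph{translation-invariant model}, one projection is sampled and used on every bond. In the \emph{independent model}, a new one is sampled for each bond. Shearer's threshold is
\begin{equation}\label{eq:Z}
 \alpha_c=\sup\{\alpha\geq 0: Z_\Lambda(\alpha)>0\text{ for all finite }\Lambda\},
 \qquad
 Z_\Lambda(\alpha)=\sum_{T}(-\alpha)^{|T|},
\end{equation}
where $T$ runs over the sets of pairwise disjoint bonds in $\Lambda$. It depends only on the shapes.

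\begin{thmx}[Theorems \ref{thm:gap} and \ref{thm:frust}, informal]\label{thm:A}
Fix $\varepsilon>0$. In the translation-invariant model, the following hold outside an event whose probability decays faster than any power of $d$.
\begin{enumerate}[label=(\alph*)]
\item If $r\leq(\alpha_c-\varepsilon)d^k$, then every $H_\Lambda$ is frustration-free and has no spectrum in $(0,\gamma)$. Here $\gamma>0$ depends only on $\varepsilon$ and the shapes.
\item If $r\geq(\alpha_c+\varepsilon)d^k$, then the ground state energy per site of a large box is bounded below by a positive constant.
\end{enumerate}
In the independent model, (a) holds in volumes of size polynomial in $d$.
\end{thmx}

Thus no gapless frustration-free phase separates the gapped phase from the frustrated one. The proof passes through a deterministic model that describes the limit $d\to\infty$ with $r/d^k\to\alpha$. It is a birth and death process on heaps of pieces, in which a piece is dropped on each bond at rate $\alpha$ and each uncovered piece is removed at rate one.

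\begin{thmx}[Theorem \ref{thm:heapgap}, informal]\label{thm:B}
For every $\alpha<\alpha_c$, the heap model has a spectral gap that is uniform in the volume.
\end{thmx}

Convergence of spectral distributions is not enough to bring this gap back to finite $d$, since a single stray eigenvalue would destroy it. We need control of operator norms.

\begin{thmx}[Theorem \ref{thm:strong}, informal]\label{thm:C}
Place Wishart matrices on finitely many bonds, with the same matrix allowed on different bonds. As $d\to\infty$, the spectrum of any self-adjoint polynomial in these matrices lies, with high probability, in an arbitrarily small neighborhood of the spectrum of the same polynomial in the heap model.
\end{thmx}

\subsection{Related literature}
Our strategy is taken from the work of Ekblad, Moreno-Nadales, Roon, and Schenker on ergodic matrix product states \cite{EMRS}, which builds on \cite{FNW,Nachtergaele}. They parametrize the local ground spaces of a random Hamiltonian by $\Gamma$-maps. They then bound the angle between overlapping ground spaces by the distance of a transfer operator from a rank-one map, and coarse grain, so that the gap depends only on local random data. Here the ground spaces have exponentially growing dimension and no finite bond space is available. We take a space of heaps as the bond space, and obtain the rank-one approximation by raising $\alpha$ in the middle of the overlap. The coarse graining uses the recursion of Kastoryano and Lucia \cite{KL} and an argument of the type introduced by Knabe \cite{Knabe}.

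Gap bounds for other families include those for parent Hamiltonians of matrix product states \cite{RMS}, for parent Hamiltonians of random tensor networks \cite{LPG}, and for Temperley--Lieb chains \cite{FN}. Tightness of Shearer's bound for independently chosen projections is due to He, Li, Sun, and Zhang \cite{HLSZ}. What Theorem \ref{thm:A}(b) adds is translation invariance and an energy bound uniform in $d$. Heaps go back to Cartier and Foata \cite{CF} and Viennot \cite{Viennot}; for their relation to Shearer's bound see \cite{SS,KS}. A related threshold occurs in the weighted $L^2$-cohomology of Coxeter groups \cite{DDJO}.

For independent matrices on overlapping tensor factors, convergence of moments was studied by Charlesworth and Collins \cite{CC}. Convergence of norms for independent GUE matrices was proved by Chen, Garza-Vargas, and van Handel \cite{CGvH}. Translation invariance forces us to repeat a single matrix, so we prove Theorem \ref{thm:C} directly. The proof combines Gaussian interpolation, as used in \cite{CGP,BBvH}, with the polynomial method of \cite{CGTvH}.

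\subsection{Discussion and an open problem}
The gap in Theorem \ref{thm:A} holds for all subsets of bonds simultaneously. This is the uniform gap that governs the running time of the ground state preparation algorithm of Gily\'en and Sattath \cite{GS}.

Our results are asymptotic in $d$. They give no explicit value of $d$ at which the gap appears, and they say nothing when $r/d^k\to\alpha_c$. The coarse graining also uses the geometry of $\Z^\nu$. On general graphs of bounded degree we obtain a gap only when $r/d^k$ is below a smaller constant (Remark \ref{rmk:graphs}).
\begin{problem}
Does the gap persist up to Shearer's threshold on expander graphs?
\end{problem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts about heaps and Gaussian matrices. Section \ref{sec:heap} introduces the heap model and its $\Gamma$-maps, and Section \ref{sec:gap} proves Theorem \ref{thm:B}. Theorem \ref{thm:A} is proved in Section \ref{sec:random}. Appendix \ref{app} contains the proof of Theorem \ref{thm:C}, which may be useful elsewhere.

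\section{Preliminaries}\label{sec:prelim}
We write $s\sim t$ if the bonds $s\neq t$ share a site, and $\dist$ for the distance in the resulting graph. Let $\Delta$ be its maximal degree. The \emph{anchor} of a bond is its first site, and $R$ is an upper bound on the sup-distance between the anchors of adjacent bonds. Two adjacent bonds have $Z=1-2\alpha$, so $\alpha_c\leq1/2$. All sets of bonds below are finite. We write $G_I$ for the projection onto $\ker H_I$, and $\tr$ for the normalized trace.

\begin{notation}\label{not:JK}
When a bond $s\in I$ is singled out, we put $J=I\setminus\{s\}$ and $K=\{t\in J: t\not\sim s\}$.
\end{notation}

\subsection{Heaps of pieces}
Let $\M_\Lambda$ be the monoid generated by $\Lambda$ with the relations $st=ts$ for disjoint bonds $s,t$. Its elements are called \emph{heaps}, and the letters of a heap $w$ are its \emph{pieces}; their number is $|w|$. The pieces are partially ordered by the transitive closure of the following relation: a piece is below any later piece whose bond meets its own. Maximal pieces are called \emph{top pieces}. The monoid is cancellative, and factorizations $w=uv$ correspond to downward closed sets of pieces \cite{CF,Viennot}. In particular, $w\in\M_\Lambda s$ if and only if $w$ has a top piece on $s$.

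For $I\subset\Lambda$, a heap is \emph{$I$-reduced} if it has no top piece in $I$. Every heap factors uniquely as
\begin{equation}\label{eq:coset}
 w=w^Iv,\qquad w^I\text{ is $I$-reduced},\quad v\in\M_I .
\end{equation}
The heap $w^I$ consists of the pieces lying at or below some piece outside $I$.

Given weights $\alpha_s\geq0$, let $\alpha^w$ be the product of the weights of the pieces of $w$, and put $W_I=\sum_{w\in\M_I}\alpha^w$. Define $Z_I$ as in \eqref{eq:Z}, with a factor $-\alpha_s$ for each $s\in T$. For $s\in I$, define the set of \emph{pyramids} and its weight by
\begin{equation*}
 \Py_{s,I}=\{vs: v\in\M_J\text{ is $K$-reduced}\},\qquad \pi_{s,I}=\sum_{p\in\Py_{s,I}}\alpha^p .
\end{equation*}
Every piece of a pyramid lies at or below its piece on $s$.

\begin{lemma}\label{lem:heaps}
Let $s\in I$.
\begin{enumerate}[label=(\alph*)]
\item In $\M_I$, the map $y\mapsto ys$ is a bijection from the $K$-reduced heaps onto the nonempty $J$-reduced heaps. Every $J$-reduced heap is uniquely a product of pyramids.
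\item If $W_J<\infty$, then $\pi_{s,I}=\alpha_sW_J/W_K$ and $W_I=W_J\sum_{j\geq0}\pi_{s,I}^j$.
\item $W_I<\infty$ if and only if $Z_{I'}>0$ for all $I'\subset I$, and then $W_I=1/Z_I$. Whenever $W_J<\infty$, we have $\pi_{s,I}=1-Z_I/Z_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonempty $J$-reduced heap has the form $ys$. The top pieces of $ys$ are the last piece and the top pieces of $y$ in $K$, which gives the bijection. Write $y=y^Jv$. Since $y^J$ can have a top piece only on $s$, the heap $y$ is $K$-reduced exactly when $v$ is. So $ys=y^Jp$ with $p=vs$ a pyramid. This factorization is unique by \eqref{eq:coset}, and (a) follows by induction on the number of pieces. Part (b) follows from (a) and \eqref{eq:coset}. Part (c) follows from (b) and the identity $Z_I=Z_J-\alpha_sZ_K$, by induction on $|I|$.
\end{proof}

Since $W_I$ is monotone in the weights, all $W_I$ are finite and all $\pi_{s,I}<1$ when the weights are below $\alpha_c$. From now on we fix $0<\alpha_0<\alpha_c$, and $\theta\in(0,1)$ with $\alpha_0/\theta^2<\alpha_c$. Comparison with the constant weight $\alpha_0/\theta^2$ shows that, if all weights are at most $\alpha_0/\theta$, then
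\begin{equation}\label{eq:tail}
 \sum_{p\in\Py_{s,I},\ |p|\geq m}\alpha^p\leq\theta^m\quad\text{for all }m\geq1,
 \qquad\text{and in particular}\quad \pi_{s,I}\leq\theta .
\end{equation}

\subsection{Gaussian matrices}\label{sec:gauss}
A \emph{Ginibre matrix} of size $N$ has independent centered complex Gaussian entries of variance $1/N$. Put $N=d^k$ and fix a projection $\Pi$ of rank $r$ on $(\C^d)^{\otimes k}$. Let $X_s$ be a Ginibre matrix acting on the spins of $s$, in their given order, and let $\Pi_s$ be $\Pi$ acting on the same spins. The underlying Ginibre matrices are all equal in the translation-invariant model and independent in the independent model. Set
\begin{equation*}
 h_s=X_s\Pi_sX_s^* .
\end{equation*}
By unitary invariance, we may take $P_s$ to be the projection onto the range of $h_s$.

We use two standard facts about extreme singular values; see \cite{DS,HT}. First, there are absolute constants $c>0$ and $u_0\geq1$ such that a Ginibre matrix $X$ of size $N$ satisfies
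\begin{equation}\label{eq:gausstail}
 \Pr[\|X\|>u]\leq e^{-cNu^2}\qquad\text{for }u\geq u_0 .
\end{equation}
Second, there is $c_0>0$, depending only on $\alpha_0$, such that for $r\leq\alpha_0N$,
\begin{equation}\label{eq:smin}
 \spec(h_s)\cap(0,c_0)=\varnothing
\end{equation}
outside an event of probability exponentially small in $N$.

\section{The heap model}\label{sec:heap}
On $\ell^2(\M_\Lambda)$, define isometries $\ell_s$ by $\ell_s\delta_w=\delta_{ws}$. If $s$ and $t$ are disjoint, then $\ell_s$ commutes with both $\ell_t$ and $\ell_t^*$. If $s\sim t$, then $\ell_s^*\ell_t=0$.

\begin{definition}[Heap model]
For $0\leq\alpha<1$, put $a_s=\ell_s^*-\sqrt\alpha$ and $\hh_s=a_s^*a_s$. Let $\hP_s$ be the projection onto $(\ker a_s)^\perp$. For $I\subset\Lambda$, let $\hH_I=\sum_{s\in I}\hP_s$, and let $\hG_I$ be the projection onto $\ker\hH_I$. We write $\gamma(I)$ for the largest $\gamma\in[0,1]$ such that $\hH_I\geq\gamma(1-\hG_I)$.
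\end{definition}

Since $\ell_s$ is an isometry,
\begin{equation}\label{eq:aa}
 (1-\sqrt\alpha)^2\leq a_sa_s^*\leq4,\qquad\text{and hence}\qquad (1-\sqrt\alpha)^2\hP_s\leq\hh_s\leq4\hP_s .
\end{equation}
By \eqref{eq:coset}, the action of $(\ell_s)_{s\in I}$ on $\ell^2(\M_\Lambda)$ is a direct sum of copies of its action on $\ell^2(\M_I)$. An operator inequality that involves only bonds in $I$ may therefore be checked on $\ell^2(\M_I)$. In particular, $\gamma(I)$ does not depend on $\Lambda$.

A vector $f$ lies in $\ker\hH_I$ exactly when $f(ws)=\sqrt\alpha f(w)$ for all heaps $w$ and all $s\in I$. Such a vector is determined by its values on $I$-reduced heaps, which play the role of the bond indices of a matrix product state.

\begin{definition}[$\Gamma$-maps]
For weights with $W_I<\infty$ and an $I$-reduced heap $u\in\M_\Lambda$, put
\begin{equation*}
 \Gamma^I\delta_u=W_I^{-1/2}\sum_{v\in\M_I}\sqrt{\alpha^v}\,\delta_{uv}.
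\end{equation*}
\end{definition}
By \eqref{eq:coset}, $\Gamma^I$ is an isometry for any such weights. For the constant weight $\alpha$, its range is $\ker\hH_I$. The next lemma describes how the ground space changes when one bond is added.

\begin{lemma}\label{lem:onebond}
Let $s\in I$ and suppose $W_J<\infty$. Put $\pi=\pi_{s,I}$ and $c=(1-\sqrt\pi)^2\,W_K/(4W_J)$.
\begin{enumerate}[label=(\alph*)]
\item If $\pi<1$, then $\hP_s\hG_J\hP_s\geq c\,\hP_s\hG_K$.
\item If $\pi\neq1$, then $\hG_J\hP_s\hG_J\geq c\,(\hG_J-\hG_I)$. If $\pi>1$, then moreover $\hG_I=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work on $\ell^2(\M_I)$. The operator $a_s$ commutes with $\hG_K$, so it maps $\ker\hH_J$ into $\ker\hH_K$. Let $y$ be $K$-reduced, and write $ys=up$ with $u$ $J$-reduced and $p$ a pyramid. For $f\in\ker\hH_J$ we have
\begin{equation*}
 (a_sf)(y)=f(ys)-\sqrt\alpha f(y)=f(up)-\sqrt{\alpha^p}f(u).
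\end{equation*}
Identifying $y$ with $up$ by Lemma \ref{lem:heaps}(a), we obtain
\begin{equation*}
 (\Gamma^K)^*a_s\Gamma^J=(W_K/W_J)^{1/2}(S-B),
\end{equation*}
where $S$ restricts a function on $J$-reduced heaps to the nonempty ones, and $(Bg)(up)=\sqrt{\alpha^p}g(u)$. Note that $SS^*=1$ and $B^*B=\pi$.

Suppose $\pi<1$. Then $(S-B)^*$ is bounded below by $1-\sqrt\pi$, so $a_s\hG_Ja_s^*\geq4c\,\hG_K$. The isometry $U=a_s^*(a_sa_s^*)^{-1/2}$ commutes with $\hG_K$ and satisfies $UU^*=\hP_s$. By \eqref{eq:aa}, $U^*\hG_JU\geq c\,\hG_K$, and conjugating by $U$ gives (a). Since $\hG_J\leq\hG_K$, the operator $\hP_s\hG_J\hP_s$ is supported on $\hP_s\hG_K$, so it has no spectrum in $(0,c)$. The same is then true of $\hG_J\hP_s\hG_J$, whose support is $\hG_J-\hG_I$. This proves (b) for $\pi<1$.

If $\pi>1$, then $S-B$ is bounded below by $\sqrt\pi-1$. By \eqref{eq:aa}, $\hG_J\hP_s\hG_J\geq c\,\hG_J$, which proves the rest of (b).
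\end{proof}

\begin{cor}\label{cor:finite}
Suppose $Z_{I'}(\alpha)>0$ for all $I'\subsetneq I$, and $Z_I(\alpha)\neq0$. Then $\gamma(I)>0$. If $Z_I(\alpha)<0$, then $\hH_I\geq\gamma(I)$. For $\alpha\leq\alpha_0$, the number $\gamma(I)$ is bounded below in terms of $|I|$, $\theta$, and $\Delta$.
\end{cor}
\begin{proof}
We use induction on $|I|$, starting from $\gamma(\varnothing)=1$. Pick $s\in I$. By Lemma \ref{lem:heaps}(c), $\pi\neq1$, and $\pi>1$ if $Z_I<0$. Let $f\perp\ker\hH_I$ and $e=\langle f,\hH_If\rangle$. Then $\|(1-\hG_J)f\|^2\leq e/\gamma(J)$, and Lemma \ref{lem:onebond}(b) gives
\begin{equation*}
 \sqrt c\,\|\hG_Jf\|\leq\|\hP_s\hG_Jf\|\leq\sqrt e+\sqrt{e/\gamma(J)} .
\end{equation*}
This bounds $\gamma(I)$ below in terms of $c$ and $\gamma(J)$. For $\alpha\leq\alpha_0$, Lemma \ref{lem:heaps}(b) and \eqref{eq:tail} give $c\geq(1-\sqrt\theta)^2(1-\theta)^\Delta/4$.
\end{proof}

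\section{Local Spectral Gap Estimates}\label{sec:gap}
The bound in Corollary \ref{cor:finite} deteriorates with the volume. To remove this dependence, we estimate the angle between overlapping ground spaces. In this section $I$ and $J$ are arbitrary sets of bonds, and Notation \ref{not:JK} is not in force.

\begin{prop}\label{prop:angle}
Let $\alpha\leq\alpha_0$, $\Lambda=I\cup J$, and $m\geq1$. If $\dist(I\setminus J,J\setminus I)\geq3m+2$, then
\begin{equation*}
 \|\hG_I\hG_J-\hG_\Lambda\|\leq2\theta^{m/2}\exp\Big(\frac{|\Lambda|\,\theta^m}{1-\theta}\Big).
\end{equation*}
\end{prop}
\begin{proof}
Put $A=I\setminus J$, $B=J\setminus I$, and $O=I\cap J$. We may assume that $A$ and $B$ are nonempty. We work on $\ell^2(\M_\Lambda)$ and show that the overlap matrix $T=(\Gamma^I)^*\Gamma^J$ is close to an operator of rank one.

Let $b$ be an $O$-reduced heap. Then $b^J$ consists of the pieces at or below a piece in $A$, and $b^I$ consists of those at or below a piece in $B$. Every piece of $b$ belongs to at least one of them. Let $z_b$ be the set of pieces in both, $x_b$ the set of pieces only in $b^J$, and $y_b$ the set of pieces only in $b^I$. Every heap is uniquely $w=bv$ with $b$ $O$-reduced and $v\in\M_O$, and then $w^I=b^I$ and $w^J=b^J$. Summing over $v$ gives the entrywise identity
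\begin{equation}\label{eq:T}
 T=\lambda\sum_{b\ O\text{-reduced}}\sqrt{\alpha^{x_b}\alpha^{y_b}}\;|b^I\rangle\langle b^J|,
 \qquad \lambda=\frac{W_O}{\sqrt{W_IW_J}} .
\end{equation}
We compare $T$ with
\begin{equation}\label{eq:T0}
 T_0=\lambda\sum_{x,y}\sqrt{\alpha^x\alpha^y}\;|y\rangle\langle x| ,
\end{equation}
where $x$ and $y$ run over the $O$-reduced heaps in $\M_I$ and $\M_J$ respectively. Since $\sum_x\alpha^x=W_I/W_O$ and $\sum_y\alpha^y=W_J/W_O$, the operator $T_0$ has rank one and norm one. These formulas, and the bounds $\|T\|\leq1$ and $\|T_0\|=1$, remain valid for bond-dependent weights.

Call a term of \eqref{eq:T} good if $z_b$ is empty. Call a term of \eqref{eq:T0} good if every bond used by $x$ is disjoint from every bond used by $y$. Pieces on intersecting bonds are always comparable, so $(x,y)\mapsto b=xy$ is a bijection between the two sets of good terms. These terms therefore cancel in $T-T_0$.

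Let $\mathcal C$ be the set of bonds in $\Lambda$ at distance greater than $m$ from both $A$ and $B$. Every walk in $\Lambda$ from $A$ to $B$ visits at least $m+1$ bonds of $\mathcal C$. We claim that the weight of each bad term involves at least $m$ pieces in $\mathcal C$. In a bad term of \eqref{eq:T}, choose a maximal piece of $z_b$. It is joined to a piece in $A$ by an ascending chain whose other pieces lie in $x_b$, with consecutive pieces on intersecting bonds. Likewise, it is joined to a piece in $B$ through $y_b$. The two chains trace a walk from $A$ to $B$, and only the chosen piece is missing from $x_b\cup y_b$. In a bad term of \eqref{eq:T0}, start from a piece of $x$ and a piece of $y$ on intersecting bonds, and ascend to top pieces of $x$ and $y$. These lie in $A$ and $B$, so we again obtain such a walk. This proves the claim.

Now raise the weight to $\alpha/\theta$ on $\mathcal C$, leave it equal to $\alpha$ elsewhere, and mark the resulting objects with a prime. By the claim, the bad part of $T$ is bounded entrywise by $\theta^{m/2}(\lambda/\lambda')T'$, and similarly for $T_0$. All entries are nonnegative, so
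\begin{equation}\label{eq:TT0}
 \|T-T_0\|\leq2\theta^{m/2}\lambda/\lambda' .
\end{equation}

To bound $\lambda/\lambda'$, add the bonds of $A$ to $O$ one at a time. By Lemma \ref{lem:heaps}(b), $W_I/W_O=\prod_{s\in A}(1-\pi_s)^{-1}$, where $\pi_s$ is the weight of a set of pyramids with top piece on $s$. Such a pyramid has more than $m$ pieces if it meets $\mathcal C$. Hence \eqref{eq:tail} gives $\pi_s'-\pi_s\leq\theta^m$ and $\pi'_s\leq\theta$, and so
\begin{equation*}
 \frac{W'_I/W'_O}{W_I/W_O}=\prod_{s\in A}\Big(1+\frac{\pi_s'-\pi_s}{1-\pi'_s}\Big)\leq\exp\Big(\frac{|A|\theta^m}{1-\theta}\Big).
\end{equation*}
The same holds with $J$ and $B$ in place of $I$ and $A$. The product of the two ratios is $(\lambda/\lambda')^2$.

Finally, $\hG_I\hG_J=\Gamma^IT(\Gamma^J)^*$ is the orthogonal direct sum of the rank-one projection $\hG_\Lambda$ and the contraction $\hG_I\hG_J-\hG_\Lambda$. Let $f\perp\ker\hH_\Lambda$ be a unit vector. On the plane spanned by $f$ and $\ker\hH_\Lambda$, the operator $\hG_I\hG_J$ is bounded below by $\|\hG_I\hG_Jf\|$. This plane contains a unit vector annihilated by $\Gamma^IT_0(\Gamma^J)^*$. Therefore $\|\hG_I\hG_Jf\|\leq\|T-T_0\|$, and \eqref{eq:TT0} completes the proof.
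\end{proof}

\subsection{Coarse graining}
\begin{thm}[Theorem \ref{thm:B}]\label{thm:heapgap}
There is $\gamma_*>0$ such that $\gamma(\Lambda)\geq\gamma_*$ for all $\Lambda$ and all $\alpha\in[0,\alpha_0]$.
\end{thm}
\begin{proof}
We follow the recursion of \cite{KL}. Let $g(L)$ be the infimum of $\gamma(\Lambda)$ over $\alpha\leq\alpha_0$ and over all $\Lambda$ whose anchors lie in a half-open cube of side $L$. By Corollary \ref{cor:finite}, $g(L)>0$.

Let $L$ be large, and suppose the anchors of $\Lambda$ lie in a cube of side $3L/2$. Fix a coordinate direction, and let $\xi(s)\in[0,3L/2)$ be the position of the anchor of $s$ in that direction. For $1\leq i\leq n:=\lfloor\sqrt L/2\rfloor$, put
\begin{equation*}
 I_i=\{s\in\Lambda:\xi(s)<L/2+i\sqrt L\},\qquad J_i=\{s\in\Lambda:\xi(s)\geq L/2+(i-1)\sqrt L\}.
\end{equation*}
Both sets have extent at most $L$ in the chosen direction, and $\dist(I_i\setminus J_i,J_i\setminus I_i)\geq\sqrt L/R$. Since $|\Lambda|=O(L^\nu)$, Proposition \ref{prop:angle} gives $\|\hG_{I_i}\hG_{J_i}-\hG_\Lambda\|\leq1/L$ for large $L$.

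Any two projections satisfy $\|E+F\|\leq1+\|EF\|$. Applying this to $\hG_{I_i}-\hG_\Lambda$ and $\hG_{J_i}-\hG_\Lambda$, we get
\begin{equation*}
 \hH_\Lambda+\hH_{I_i\cap J_i}=\hH_{I_i}+\hH_{J_i}\geq(1-1/L)\min\{\gamma(I_i),\gamma(J_i)\}\,(1-\hG_\Lambda).
\end{equation*}
The overlaps $I_i\cap J_i$ are disjoint, so the average of the left side over $i$ is at most $(1+1/n)\hH_\Lambda$. Treating the $\nu$ directions in turn gives
\begin{equation*}
 g(3L/2)\geq\Big(\frac{1-1/L}{1+1/n}\Big)^{\nu}g(L)\geq(1-CL^{-1/2})\,g(L).
\end{equation*}
The errors are summable along $L=(3/2)^jL_0$. Hence $\inf_Lg(L)>0$.
\end{proof}

\section{Random Hamiltonians}\label{sec:random}
We now return to the matrices $h_s$ of Section \ref{sec:gauss}. The following theorem is proved in Appendix \ref{app}. It holds for any finite family $\Lambda$ of distinct ordered $k$-tuples of distinct sites; the lattice plays no role.

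\begin{thm}[Theorem \ref{thm:C}]\label{thm:strong}
Let $d\to\infty$ along a sequence with $r/d^k\to\alpha\in[0,1)$. Let $Q$ be a self-adjoint noncommutative polynomial in variables indexed by $\Lambda$. In either model, for all $\varepsilon,\kappa>0$,
\begin{equation*}
 \Pr\big[\spec Q(h)\not\subset\spec Q(\hh)+(-\varepsilon,\varepsilon)\big]=O(d^{-\kappa}).
\end{equation*}
\end{thm}

Applied to $Q^*Q$, this gives $\|Q(h)\|\leq\|Q(\hh)\|+\varepsilon$ for an arbitrary polynomial $Q$, outside an event of probability $O(d^{-\kappa})$. On its own, it does not exclude small nonzero eigenvalues of $H_\Lambda$. These are ruled out by Lemma \ref{lem:onebond}(a), because the two sides of that inequality remain supported on the same projection at finite $d$.

\begin{prop}\label{prop:local}
For every $\Lambda$ and $\kappa>0$ there is $C$ with the following property. For all $d$ and all $r\leq\alpha_0d^k$, in either model, with probability at least $1-Cd^{-\kappa}$,
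\begin{equation}\label{eq:local}
 H_I\geq\tfrac34\gamma_*(1-G_I)\qquad\text{for all }I\subset\Lambda .
\end{equation}
\end{prop}
\begin{proof}
Suppose not. Then there is a sequence $d\to\infty$, with $r/d^k\to\alpha\leq\alpha_0$, along which \eqref{eq:local} fails with probability greater than $d^{-\kappa}$. Apply Theorem \ref{thm:strong}, with exponent $\kappa+1$, to the countably many polynomials whose coefficients have rational real and imaginary parts. By a diagonal argument we can choose one sample for each large $d$ in the sequence so that \eqref{eq:local} fails, \eqref{eq:smin} holds for all $s\in\Lambda$, and
\begin{equation*}
 \limsup_d\|Q(h)\|\leq\|Q(\hh)\|\qquad\text{for every polynomial }Q.
\end{equation*}
Consider the $C^*$-algebra of bounded sequences of matrices modulo sequences tending to zero in norm, and write $[\,\cdot\,]$ for the class of a sequence. The last bound says that $\hh_s\mapsto[h_s]$ extends to a unital $*$-homomorphism $\Theta$ on the unital $C^*$-algebra generated by the $\hh_s$. That algebra contains $\hP_s$ by \eqref{eq:aa}, and it contains $\hG_I$ because $\gamma(I)>0$. By \eqref{eq:smin} and functional calculus, $\Theta(\hP_s)=[P_s]$.

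We claim that $\Theta(\hG_I)=[G_I]$ for all $I\subset\Lambda$. This is clear for $I=\varnothing$. Let $s\in I$, and assume the claim for the sets $J$ and $K$ of Notation \ref{not:JK}. At every finite $d$, the operator $P_sG_K$ is a projection, and $P_sG_JP_s$ is supported on it. Applying $\Theta$ to Lemma \ref{lem:onebond}(a) and compressing by this projection gives
\begin{equation*}
 P_sG_JP_s\geq(c-o(1))\,P_sG_K .
\end{equation*}
So for large $d$ the operator $P_sG_JP_s$ has no spectrum in $(0,c/2)$, and neither does $G_JP_sG_J$. Let $\varphi$ be continuous, with $\varphi(0)=0$ and $\varphi=1$ on $[c/2,1]$. Then $G_I=G_J-\varphi(G_JP_sG_J)$. The same identity holds in the heap model, and the claim follows.

Now apply $\Theta$ to $\hH_I\geq\gamma_*(1-\hG_I)$ and compress by $1-G_I$. This gives $H_I\geq(\gamma_*-o(1))(1-G_I)$ for all $I\subset\Lambda$, contrary to the choice of samples.
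\end{proof}

\subsection{Below the threshold}
\begin{thm}[Theorem \ref{thm:A}(a)]\label{thm:gap}
Let $0<\alpha_0<\alpha_c$ and $\gamma=\gamma_*/2$. For every $\kappa>0$ there is $C$ such that the following hold for all $d$ and all $1\leq r\leq\alpha_0d^k$.
\begin{enumerate}[label=(\alph*)]
\item Every $H_\Lambda$ has a nonzero kernel.
\item In the translation-invariant model, with probability at least $1-Cd^{-\kappa}$, we have $\spec(H_\Lambda)\cap(0,\gamma)=\varnothing$ for all $\Lambda$ simultaneously.
\item In the independent model, for each $\Lambda$, with probability at least $1-C|\Lambda|d^{-\kappa}$, we have $\spec(H_I)\cap(0,\gamma)=\varnothing$ for all $I\subset\Lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is the theorem of \cite{SMLM}, and we recall its proof. Put $\alpha=r/d^k$. For $s\in I$,
\begin{equation*}
 \rank G_J-\rank G_I=\rank(P_sG_J)\leq\rank(P_sG_K)=\alpha\rank G_K .
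\end{equation*}
By induction on $|I|$, we get $\tr G_I/\tr G_J\geq1-\alpha Z_K/Z_J=Z_I/Z_J>0$.

For (b) and (c), fix an integer $L\geq4\nu R\Delta/\gamma_*$. A \emph{window} is the set of all bonds anchored in a lattice cube with $L^\nu$ sites. Call a window good if \eqref{eq:local} holds for it. In the translation-invariant model, all windows are good as soon as one is. In the independent model, at most $L^\nu|\Lambda|$ windows meet $\Lambda$. By Proposition \ref{prop:local}, it therefore suffices to prove $H_I^2\geq\gamma H_I$ whenever all windows meeting $I$ are good.

Let $n(s,t)$ be the number of windows containing both $s$ and $t$. Then $n(s,t)\leq n(s,s)=L^\nu$, and $n(s,t)\geq L^\nu(1-\nu R/L)$ if $s\sim t$. For disjoint bonds $P_sP_t\geq0$, and in general $P_sP_t+P_tP_s\geq-(P_s+P_t)$. Summing over windows $\mathcal W$, we find
\begin{equation*}
 L^\nu H_I^2-\sum_{\mathcal W}H_{I\cap\mathcal W}^2=\sum_{s,t\in I,\ s\neq t}\big(L^\nu-n(s,t)\big)P_sP_t\geq-L^\nu\,\frac{\nu R\Delta}{L}\,H_I .
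\end{equation*}
Since the windows are good, $\sum_{\mathcal W}H_{I\cap\mathcal W}^2\geq\frac34\gamma_*L^\nu H_I$. Hence $H_I^2\geq\frac12\gamma_*H_I$.
\end{proof}

\subsection{Above the threshold, and examples}
\begin{thm}[Theorem \ref{thm:A}(b)]\label{thm:frust}
Let $\alpha_c<\alpha_1<1$. There are a set of bonds $I$ and a constant $c>0$ such that, in either model and for every $\kappa>0$,
\begin{equation*}
 \Pr[H_I\geq c]\geq1-O(d^{-\kappa})\qquad\text{uniformly in }r\geq\alpha_1d^k .
\end{equation*}
In the translation-invariant model, on this event $H_\Lambda\geq cn$ whenever $\Lambda$ contains $n$ disjoint translates of $I$.
\end{thm}
\begin{proof}
Choose a transcendental $\alpha\in(\alpha_c,\alpha_1)$, so that no $Z_I(\alpha)$ vanishes. Let $I$ be minimal with $Z_I(\alpha)<0$. By Corollary \ref{cor:finite} and \eqref{eq:aa}, the operator $\sum_{s\in I}\hh_s$ is bounded below by a positive constant. Lowering the rank of $\Pi$ only decreases the $P_s$, so we may take $r=\lfloor\alpha d^k\rfloor$. By Theorem \ref{thm:strong}, with probability $1-O(d^{-\kappa})$ the operator $\sum_{s\in I}h_s$ is bounded below by a positive constant and all $\|h_s\|\leq5$. Then $P_s\geq h_s/5$, which gives the result.
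\end{proof}

\begin{example}[Nearest-neighbor chains]
For an interval of $n$ edges in $\Z$, the polynomials in \eqref{eq:Z} satisfy $Z_n=Z_{n-1}-\alpha Z_{n-2}$, with $Z_0=Z_{-1}=1$. They are positive for all $n$ exactly when $\alpha\leq1/4$. For any other set of edges, $Z_\Lambda$ is a product of these, so $\alpha_c=1/4$. Thus, as $d\to\infty$, the chain $\sum_xP_{x,x+1}$ is gapped with probability tending to one if $r\leq(1/4-\varepsilon)d^2$. It is frustrated with probability tending to one if $r\geq(1/4+\varepsilon)d^2$.
\end{example}

\begin{remark}\label{rmk:graphs}
Consider any system of bonds in which each bond meets at most $\Delta$ others, with the same random projection on all of them. For $s\sim t$ we have $a_sa_t^*=\alpha-\sqrt\alpha(\ell_s^*+\ell_t)$, so $\|\hP_s\hP_t\|\leq\delta:=(\alpha+2\sqrt\alpha)/(1-\sqrt\alpha)^2$. Two bonds can overlap in only finitely many ways. By Theorem \ref{thm:strong} and \eqref{eq:smin}, with probability tending to one, $\|P_sP_t\|\leq\delta+\varepsilon$ for all $s\sim t$. Since $P_sP_t+P_tP_s\geq-\|P_sP_t\|(P_s+P_t)$, the gap is at least $1-\Delta(\delta+\varepsilon)$. This extends the rank-one theorem of \cite{HJL} to all ranks up to a small constant times $d^k/\Delta^2$.
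\end{remark}

\appendix
\section{Norm convergence for a repeated random tensor}\label{app}
Here we prove Theorem \ref{thm:strong}. Let $\mathcal S$ be the set of sites covered by $\Lambda$, and put $\beta=r/d^k$. We interpolate between the given model and a much larger independent one.

Attach an auxiliary space $\C^n$ to each site, and let $X_s$ and $\Pi_s$ act trivially on these spaces. Let $X'_s$ be independent Ginibre matrices of size $(dn)^k$, acting on the enlarged sites of $s$. For $t\in[0,1]$, put
\begin{equation*}
 Y_s=\sqrt t\,X_s+\sqrt{1-t}\,X_s',\qquad h_s^t=Y_s\Pi_sY_s^*,\qquad Q_t=Q(h^t).
\end{equation*}
Thus $Q_1=Q(h)\otimes1$. We write $\|A\|_p=(\E\tr|A|^p)^{1/p}$. Constants below never depend on $d$, $r$, $n$, or $t$. By \eqref{eq:gausstail}, every fixed word in the $Y_s$, $Y_s^*$, and $\Pi_s$ is bounded in each of these norms.

Let $u$ be the largest norm among the Ginibre matrices $X_s$ and $X_s'$. There are constants $K_0,K_1$ such that
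\begin{equation}\label{eq:crude}
 \|Q_t\|\leq K_0\max(1,u/u_0)^{K_1}.
\end{equation}

We first recall the Wick expansion. Consider $\E\tr$ of a product of \emph{blocks} $U\Pi_sV^*$, where the \emph{letters} $U$ and $V$ are $X_s$, $X'_s$, or independent copies of these. Draw one circle for each site. On it mark, in cyclic order, the letters whose bond contains that site. A pairing matches each unstarred letter with a starred occurrence of the same underlying matrix. Each matched pair gives $k$ chords, the $i$th of which joins the $i$th sites of the two bonds.

The result is an orientable ribbon graph whose vertices are the circles and whose faces are the index loops. Define its \emph{defect} by
\begin{equation*}
 \df=\#\text{circles}+\#\text{chords}-\#\text{faces}.
\end{equation*}
With no chords the defect is zero. A new chord either splits a face and leaves the defect unchanged, or merges two faces and raises it by two. In particular, the defect of a diagram is at least that of any subdiagram.

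The loops through the projections $\Pi_s$ come in parallel bundles of $k$, and each bundle contributes $r=\beta d^k$. The auxiliary indices see only the primed letters. Hence a pairing contributes
\begin{equation}\label{eq:wick}
 \beta^{\rho}\,d^{-\df}\,n^{-\df'},
\end{equation}
where $\rho$ is the number of bundles and $\df'$ is the defect of the subdiagram of primed chords.

\begin{lemma}\label{lem:moments}
Fix $d$ and $r<d^k$, and let $\chi\in C_c(\R)$. As $n\to\infty$, $\E\tr\chi(Q_0)$ converges to $\langle\delta_\varnothing,\chi(Q(\hh))\delta_\varnothing\rangle$, where the heap model has parameter $\beta$.
\end{lemma}
\begin{proof}
The limiting measure has compact support, so it suffices to compare the moments of words $h^0_{s_1}\cdots h^0_{s_j}$. At $t=0$ all letters are primed and each chord stays on one circle. By \eqref{eq:wick}, the pairings that survive are those with no crossing on any circle. Grouping the positions $1,\dots,j$ by bundles identifies them with the partitions having two properties: all positions in a class carry the same bond, and classes on intersecting bonds do not cross. Each class has weight $\beta$.

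In the heap model, expand each factor $\hh_s=\beta-\sqrt\beta\,\ell_s-\sqrt\beta\,\ell_s^*+\ell_s\ell_s^*$ and apply the word to $\delta_\varnothing$. The four terms respectively do nothing, add a piece, remove a top piece, and test for a top piece. In a nonzero contribution, group the steps that act on the same piece, and let idle steps be singletons. Each class again has weight $\beta$. A piece can be tested or removed exactly when no later piece on an intersecting bond is present. This is the same noncrossing condition.
\end{proof}

Let $\tilde X_s,\tilde X'_s$ be an independent copy of the whole family $X_s,X'_s$, and let $\tilde\E$ be the expectation over this copy. For bonds $s,s'$, define the \emph{contractions}
\begin{align*}
 \Phi(A)&=\tilde\E\big[\tilde X_s\Pi_sY_s^*AY_{s'}\Pi_{s'}\tilde X_{s'}^*\big]-\tilde\E\big[\tilde X'_s\Pi_sY_s^*AY_{s'}\Pi_{s'}\tilde X_{s'}'^*\big],\\
 \Psi(A)&=\tilde\E\big[\Pi_s\tilde X_s^*A\tilde X_{s'}\Pi_{s'}\big]-\tilde\E\big[\Pi_s\tilde X_s'^*A\tilde X'_{s'}\Pi_{s'}\big].
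\end{align*}
They measure the difference between the covariances of the two models. We write $\Xi$ for any one of them, and note that $\|\Xi(A)\|\leq C(1+u^2)\|A\|$.

\begin{lemma}\label{lem:order}
Let $A$ be a polynomial of degree at most $j\geq1$ in the $h_s^t$, and let $p\geq1$ be an integer. For fixed $n$ and $t$, the quantity $\|\Xi(A)\|_{2p}^{2p}$ is a polynomial in $\beta$ and $1/d$, of degree $O(pj)$ in each. It is divisible by $d^{-p}$.
\end{lemma}
\begin{proof}
Expand $\E\tr(\Xi(A)\Xi(A)^*)^p$, using a separate copy of $\tilde X,\tilde X'$ in each of the $2p$ factors. Cyclically, every term is a product of $O(pj)$ blocks, so \eqref{eq:wick} gives the first statement. The two tilde letters of a factor are matched with each other. We call them a \emph{marked pair}. A marked pair carries a plus sign if unprimed and a minus sign if primed. We must show that the diagrams with $\df<p$ contribute zero in total.

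Suppose first that $s\neq s'$. Then all marked pairs are unprimed. For some $i$, the $i$th sites of $s$ and $s'$ differ. The $p$ factors $\Xi(A)$ give $p$ chords between these two circles, and the chords occur in the same cyclic order on both. The faces they form correspond to the cycles of the square of a $p$-cycle, so there are at most two. This subdiagram has defect at least $p$, and so does the whole diagram.

Now suppose that $s=s'$. On each circle of $s$, the chord of a marked pair cuts off an open arc containing the other letters of its factor. Arcs of different factors are disjoint. Call the pair \emph{closed} if, for each of its $k$ arcs, every chord with one end in the arc has both ends there. This property does not depend on which marked pairs are primed.

If a pair is closed, then in any subdiagram omitting it, a face that enters one of its arcs must leave at the other end of that arc. Each of its chords therefore splits a face when added. So priming the pair does not change $\df'$, and it clearly does not change $\df$ or $\rho$. The primed and unprimed contributions cancel.

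It remains to treat diagrams in which no marked pair is closed. For each factor $i$, choose an arc, cut off by a marked chord $c_i$, and a chord $e_i$ with exactly one end in that arc. Draw an arrow $i\to i'$ if the other end of $e_i$ lies in the arc chosen for $i'$. A loopless graph with out-degrees at most one is $3$-colorable. So there is a set of at least $2p/3$ factors with no arrows between them.

Start with no chords, and add $c_i$ and then $e_i$ for each $i$ in this set. When $c_i$ is added, its arc is empty and bounds a face of its own. The chord $e_i$ then merges this face with another one. Hence $\df\geq4p/3\geq p$.
\end{proof}

The polynomial method of \cite{CGTvH} turns this into an estimate for smooth functions.

\begin{lemma}\label{lem:small}
Let $A_1,A_2$ be fixed words in the $h_s^t$, and let $p\geq1$ be an integer. For all $f\in C^1(\R)$,
\begin{equation*}
 \|\Xi(A_1f(Q_t)A_2)\|_{2p}\leq Cd^{-1/6}\big(\|f\|_\infty+\|f'\|_\infty\big).
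\end{equation*}
\end{lemma}
\begin{proof}
First let $f$ be a polynomial of degree at most $q\geq1$, with $|f|\leq1$ on $[-K_0,K_0]$. Let $F(\beta,1/d)$ be the $2p$th power of the left side. By Lemma \ref{lem:order}, $F$ has degree at most $D=C_1q$ in each variable, where we may take the integer $C_1$ as large as we like. Outside $[-K_0,K_0]$ we have $|f(x)|\leq(2|x|/K_0)^q$. So \eqref{eq:gausstail} and \eqref{eq:crude} give
\begin{equation*}
 |F(r/d^k,1/d)|\leq C\qquad\text{for all integers }d\geq d_0:=4D^2\text{ and }0\leq r\leq d^k ,
\end{equation*}
with $C$ independent of $q$.

Markov's inequality states that a polynomial $g$ of degree at most $D$ on an interval of length $l$ satisfies $\|g'\|_\infty\leq2D^2\|g\|_\infty/l$. Hence $\|g\|_\infty$ is at most twice the supremum of $|g|$ over any set that comes within $l/(4D^2)$ of every point. Applying this first in $\beta$ and then in $1/d$ shows that $|F|\leq4C$ on $[0,1]\times[0,1/d_0]$.

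Since $F$ vanishes to order $p$ at $1/d=0$, Taylor's theorem and $p$ further applications of Markov's inequality give $|F(\beta,1/d)|\leq4C(2D^2d_0/d)^p$ for $d\geq d_0$. That is,
\begin{equation}\label{eq:polybound}
 \|\Xi(A_1f(Q_t)A_2)\|_{2p}\leq Cq^2d^{-1/2}.
\end{equation}

Now let $\|f\|_\infty+\|f'\|_\infty\leq1$. We may assume that $d$ is large, and we take $q=\lfloor d^{1/6}\rfloor$, so that $d\geq d_0$. By Jackson's theorem, there is a polynomial of degree $q$ within $C/q$ of $f$ on $[-K_0,K_0]$. Apply \eqref{eq:polybound} to this polynomial. The remainder contributes at most $C/q$ on the event $u\leq u_0$. On the complement its contribution is exponentially small in $d$, by \eqref{eq:gausstail} and \eqref{eq:crude}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\Sigma$ be the spectrum of $Q(\hh)$ at the limiting parameter $\alpha$. For real $\chi\in C_c^\infty(\R\setminus\Sigma)$, put
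\begin{equation*}
 \mu_d(\chi)=\limsup_{n\to\infty}\sup_{0\leq t\leq1}|\E\tr\chi(Q_t)| .
\end{equation*}
Choose $\zeta\in C_c^\infty(\R\setminus\Sigma)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on the support of $\chi$. We claim that, for every integer $p\geq2$ and all large $d$,
\begin{equation}\label{eq:boot}
 \mu_d(\chi)\leq Cd^{-1/6}\mu_d(\zeta)^{1-1/p}.
\end{equation}
The operator $Q(\hh)$ depends continuously in norm on the parameter. So for large $d$, Lemma \ref{lem:moments} gives $\E\tr\chi(Q_0)\to0$ as $n\to\infty$. It remains to bound the derivative in $t$.

By Gaussian integration by parts, $\frac{\mathrm d}{\mathrm dt}\E\tr\chi(Q_t)$ is half the expected difference of the second derivatives of $Y\mapsto\tr\chi(Q)$ in the directions $\tilde X$ and $\tilde X'$. Write dots for derivatives in one such direction, and let $\lambda_i$ be the eigenvalues of $Q=Q_t$. In an eigenbasis, the second derivative is
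\begin{equation}\label{eq:second}
 \tr\big(\chi'(Q)\ddot Q\big)+\frac1{(dn)^{|\mathcal S|}}\sum_{i,j}\eta(\lambda_i,\lambda_j)|\dot Q_{ij}|^2,
 \qquad \eta(x,y)=\frac{\chi'(x)-\chi'(y)}{x-y}.
\end{equation}
We have $(1-\zeta(x))(1-\zeta(y))\eta(x,y)=0$. By symmetry in $i$ and $j$, we may therefore replace $\eta(x,y)$ by $(2-\zeta(x))\zeta(y)\eta(x,y)$. If $\chi'(x)=\int\psi(v)e^{ivx}\,\mathrm dv$, then $\psi$ is a Schwartz function and
\begin{equation*}
 \eta(x,y)=\int_\R\int_0^1 iv\,\psi(v)\,e^{iv\sigma x}e^{iv(1-\sigma)y}\,\mathrm d\sigma\,\mathrm dv .
\end{equation*}
So the second term of \eqref{eq:second} is the integral, against $iv\psi(v)$, of $\tr(f(Q)\dot Qg(Q)\dot Q)$, where $\|f\|_\infty+\|f'\|_\infty\leq C(1+|v|)$ and $|g|\leq\zeta$. In the first term we put $g=\chi'$, which satisfies $|g|\leq C\zeta$.

Expand $\dot Q$ and $\ddot Q$ into words. Each resulting trace contains two tilde letters, and it survives $\tilde\E$ only if exactly one of them is starred. These letters cut the cyclic word into two parts, one of which contains $g(Q)$. Take $\tilde\E$ across the other part. If that part is a single $\Pi_s$, both directions give $\beta$ and the difference vanishes. Otherwise the difference is a contraction. Every remaining term thus has the form
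\begin{equation*}
 \E\tr\big(\Xi(A_1f(Q_t)A_2)\,A_3\,g(Q_t)\,A_4\big),
\end{equation*}
where $A_1,A_2$ are words in the $h^t_s$, and $A_3,A_4$ are words in the $Y_s$, $Y_s^*$, and $\Pi_s$. For the terms coming from $\ddot Q$ we have $f=1$.

Apply H\"older's inequality with exponents $2p$, $4p$, $p/(p-1)$, and $4p$. By Lemma \ref{lem:small}, such a term is at most
\begin{equation*}
 Cd^{-1/6}\big(\|f\|_\infty+\|f'\|_\infty\big)\big(\E\tr\zeta(Q_t)\big)^{1-1/p}.
\end{equation*}
Integrating over $\sigma$, $v$, and $t$, and letting $n\to\infty$, proves \eqref{eq:boot}.

Suppose now that $\mu_d=O(d^{-\kappa})$ for every test function supported off $\Sigma$; this is trivially true for $\kappa=0$. Taking $p\geq12\kappa$ in \eqref{eq:boot} gives the same statement with $\kappa+1/12$ in place of $\kappa$. It therefore holds for all $\kappa$.

Finally, choose $\chi\geq0$ equal to one at all points of $[-K_0,K_0]$ whose distance from $\Sigma$ is at least $\varepsilon$. The expected number of eigenvalues of $Q(h)$ among these points is at most $d^{|\mathcal S|}\mu_d(\chi)$, which decays faster than any power of $d$. By \eqref{eq:gausstail} and \eqref{eq:crude}, so does the probability that $\|Q(h)\|>K_0$.
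\end{proof}

\end{document}
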